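\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{indentfirst}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\GT}{\mathrm{GT}}

\begin{document}
\title{\Large\bf Concentration and strict convexity for random hives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{130mm}
{\bf Abstract.} We study the random hives that encode the spectrum of a sum of two independent unitarily invariant Hermitian matrices. We first prove that they concentrate for every choice of the two boundary spectra. For hives of size $n$ and spectra of width $O(n)$, each entry has variance $O(n^{7/2}(\log n)^{5/4})$, whereas the trivial bound is $O(n^4)$. This answers a question of Narayanan, Sheffield and Tao, who obtained $o(n^4)$ for GUE spectra. We then prove that the surface tension of hives is strictly convex. Each proof combines a monotonicity property with a form of irreducibility.

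\vspace{3mm}{\bf Keywords.} Random hives; Horn's problem; Gelfand--Tsetlin patterns; Concentration; Surface tension; Contraction; Irreducibility.
\end{minipage}
\end{center}

\section{Introduction}
This paper deals with random solutions of the following system of linear inequalities on the triangle $T_n=\{(m,i)\in\mathbb Z^2:0\le m\le i\le n\}$:
\begin{equation}\label{hive}
\begin{cases}
h(m,i)+h(m-1,i-1)\ge h(m,i-1)+h(m-1,i),\\
h(m,i)+h(m,i+1)\ge h(m-1,i)+h(m+1,i+1),\\
h(m,i)+h(m-1,i)\ge h(m-1,i-1)+h(m,i+1),\\
h(0,i)=\lambda_1+\dots+\lambda_i,\qquad h(m,n)=h(0,n)+\mu_1+\dots+\mu_m .
\end{cases}
\end{equation}
Each inequality is imposed whenever its four points lie in $T_n$, and $\lambda,\mu\in\mathbb R^n$ are given decreasing vectors. A solution is called a hive. The third side of the triangle defines a decreasing vector $\nu$ through $\nu_i=h(i,i)-h(i-1,i-1)$.

Hives were introduced by Knutson and Tao \cite{KT1} in their work on Horn's problem. A vector $\nu$ arises from a hive exactly when it is the spectrum of $A+B$ for some Hermitian matrices $A,B$ with spectra $\lambda,\mu$. The correspondence extends to probability. If each hive is weighted by the volume of the Gelfand--Tsetlin polytope of $\nu$, then $\nu$ has the law of the spectrum of $A+B$, with $A$ and $B$ independent and unitarily invariant \cite{KT2,CZ}. We call the resulting random surface a random hive. When the eigenvalues are of order $n$, its heights are of order $n^2$.

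The basic question is whether the rescaled surface becomes deterministic. Narayanan \cite{Nar1} defined the surface tension $\sigma$ through hives with periodic Hessian. He proved concentration in that model under a restriction on the mean Hessian. Narayanan and Sheffield \cite{NS} established large deviation principles governed by $\sigma$. These do not yield concentration, because the rate function is not known to have a unique minimizer. The function $\sigma$ is convex, but to our knowledge its strict convexity has remained open. Narayanan, Sheffield and Tao \cite{NST} proved that $\Var h(p)=o(n^4)$ when $\lambda,\mu$ are the spectra of independent GUE matrices, and Narayanan \cite{Nar2} showed that a limit shape exists in that case. The proof in \cite{NST} uses the determinantal structure of the GUE minor process. Concentration for general boundary conditions is posed there as an open question.

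We settle both the concentration question and strict convexity. One obstacle is that the maximum of two hives need not be a hive, so the usual tools for height functions, such as cluster swapping \cite{She}, are unavailable. Our approach to strict convexity is loosely inspired by the work of Ge, Shang, Zhai and Zhang \cite{GSZZ} on the stochastic Stefan problem, which builds on the criterion of \cite{KSS}. There, monotonicity makes the dynamics non-expansive, but gives no decay because the equation degenerates. Irreducibility then supplies the missing rigidity. Both of our arguments resemble this scheme, though none of the results of \cite{GSZZ} enters our proofs. The results and the main ideas are as follows.

\vskip 0.3cm
$\bullet$ Concentration. As in \cite{NST}, we write the hive as a function of two independent Gelfand--Tsetlin patterns. We use the plactic product for this, in place of the octahedron recurrence. Each row of a pattern is obtained from the row above by a random map that is non-expansive in $\ell^2$. This property alone gives only the trivial variance bound. The loss of $\ell^2$-norm, however, is the Dirichlet form of a Markov kernel. We show that at most sites this kernel either connects neighboring eigenvalues or the eigenvalue hardly moves; see Proposition \ref{irr}. This irreducibility holds uniformly in the spectra. A related use of Dirichlet forms for eigenvalue perturbations appears in \cite{EY}.

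\vskip 0.3cm
$\bullet$ Strict convexity. We couple two periodic hives with different mean Hessians by the monotone transport map. By McCann's theorem \cite{McC}, their average loses no entropy. It gains entropy unless the conditional laws in finite blocks are translates of each other. Irreducibility here means that any single constraint can be made tight by a local modification; see Proposition \ref{access}. This rules out translates. The modification uses a logarithmic cutoff of the kind familiar from two-dimensional spin systems \cite{DS}. For gradient fields with uniformly convex potentials, the use of a contracting coupling to compare equilibrium states goes back to \cite{FS}.

\vskip 0.3cm
Our results show that all subsequential limit shapes are deterministic. We do not prove that the limit is unique, which is also asked in \cite{NST}. We do not treat integer hives, and we do not claim that our exponent is optimal.

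Section 2 contains the definitions, the main results and some examples. Concentration is proved in Section 3, and strict convexity in Section 4. The letter $C$ stands for positive constants that may differ between occurrences. They are absolute unless a dependence is indicated.

\section{Framework and the main results}
We first define the two random models and then state the theorems.

\subsection{Random hives}
Let $n\ge2$ and put $a_1=(1,0)$, $a_2=(0,1)$, $a_3=(-1,-1)$. For $p\in\mathbb Z^2$ and $\{i,j,k\}=\{1,2,3\}$, the rhombus $e=(p,i)$ of type $i$ has obtuse vertices $p,\,p-a_i$ and acute vertices $p+a_j,\,p+a_k$. Set
$$\Delta_eh:=h(p)+h(p-a_i)-h(p+a_j)-h(p+a_k).$$
The inequalities in (\ref{hive}) say that $\Delta_eh\ge0$ for all rhombi $e$ in $T_n$.

For decreasing $\lambda\in\mathbb R^n$, let $L(\lambda):=\lambda_1-\lambda_n$. The Gelfand--Tsetlin polytope $\GT(\lambda)$ consists of the arrays $\gamma=(\gamma^k_j)_{1\le j\le k\le n}$ with $\gamma^n=\lambda$ and $\gamma^{k+1}_j\ge\gamma^k_j\ge\gamma^{k+1}_{j+1}$. Let $I:=\{(k,j):1\le j\le k\le n-1\}$. For arrays $\gamma,\tilde\gamma$ of this shape and $(k,j)\in I$, we write
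$$\nabla^k_j\gamma:=\gamma^{k+1}_j-\gamma^k_j,\qquad 
d(\gamma,\tilde\gamma):=\sum_{(k,j)\in I}|\nabla^k_j\gamma-\nabla^k_j\tilde\gamma| .$$

For strictly decreasing $\lambda,\mu$, let $\mathcal A(\lambda,\mu)$ be the set of pairs $(h,\gamma)$ such that $h$ solves (\ref{hive}) and $\gamma\in\GT(\nu)$. This is the polytope of augmented hives. It has $n(n-1)$ free coordinates and non-empty interior. Indeed, one can satisfy all rhombus inequalities strictly by adding a small multiple of $mi-m^2-i^2$ to a suitable hive of the form $f_1(m)+f_2(i)$.

\begin{defn}\label{def}
The random hive with boundary spectra $\lambda,\mu$ is the first component $h$ of a uniformly distributed point of $\mathcal A(\lambda,\mu)$.
\end{defn}

Adding constants $c,c'$ to $\lambda,\mu$ adds the deterministic function $ci+c'm$ to $h(m,i)$. We may therefore assume that the spectra are positive whenever this is convenient.

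Next, let $\mathbb T_n:=(\mathbb Z/n\mathbb Z)^2$ and $s\in(0,\infty)^3$. For $g:\mathbb T_n\to\mathbb R$ and a rhombus $e$ of type $i$, the slack of $e$ is $S_e(g):=s_i+\Delta_eg$. The polytope of periodic hives is
$$\mathcal P_n(s):=\{g:\ g(0)=0,\ S_e(g)\ge0\text{ for all }e\}\subset\mathbb R^{n^2-1}.$$
Writing $|\cdot|$ for its volume, the surface tension is
$$\sigma(s):=-\lim_{n\to\infty}n^{-2}\log|\mathcal P_n(s)|.$$
The limit exists, is finite and is convex in $s$ \cite{Nar1,NS}. Those papers normalize $g$ to have mean zero, which does not affect the limit.

We will use three standard facts about log-concave laws \cite{Bor,Lat}. If $X$ is an affine function of a uniform point of a convex body, then for $t>0$,
\begin{equation}\label{lc1}
\PP\big(|X-\E X|>t\sqrt{\Var X}\big)\le Ce^{-t/C}.
\end{equation}
If moreover $X\ge0$ and $\E X>0$, then
\begin{equation}\label{lc2}
\E X^2\le C(\E X)^2,\qquad \PP(X\le t\,\E X)\le Ct .
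\end{equation}

\subsection{Main results}
\begin{thm}\label{main1}
Let $\lambda,\mu\in\mathbb R^n$ be strictly decreasing, let $L=L(\lambda)+L(\mu)$, and let $h$ be the random hive with these boundary spectra. Then
\begin{equation}\label{var}
\Var h(p)\le CL^2n^{3/2}(\log n)^{5/4},\qquad p\in T_n .
\end{equation}
Moreover, for every $t>0$,
\begin{equation}\label{tail}
\PP\Big(\max_{p\in T_n}|h(p)-\E h(p)|>tLn^{3/4}(\log n)^{5/8}\Big)\le Cn^2e^{-t/C}.
\end{equation}
\end{thm}

In the setting of \cite{NST} the spectra are themselves random. Their fluctuations can be included.

\begin{thm}\label{main2}
Let $\lambda,\mu$ be the spectra of independent $n\times n$ GUE matrices whose entries have variances $\tau_1^2n$ and $\tau_2^2n$. Given $\lambda,\mu$, let $h$ be the corresponding random hive. Then
$$\Var h(p)\le C(\tau_1,\tau_2)\,n^{7/2}(\log n)^{5/4},\qquad p\in T_n .$$
\end{thm}

The last theorem concerns the periodic model.

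\begin{thm}\label{main3}
For any distinct $s,s'\in(0,\infty)^3$ there is $c>0$ such that, for all large $n$,
\begin{equation}\label{strict}
\log\Big|\mathcal P_n\Big(\frac{s+s'}2\Big)\Big|\ge\frac12\log|\mathcal P_n(s)|+\frac12\log|\mathcal P_n(s')|+cn^2 .
\end{equation}
Consequently, $\sigma$ is strictly convex on $(0,\infty)^3$.
\end{thm}

\subsection{Examples of boundary data}
Theorem \ref{main1} makes no assumption on the spacing of the eigenvalues. Here are three cases that it covers.

\textbf{Example 1: Spectra of order $n$.} Consider any sequence of spectra with entries $O(n)$. By (\ref{tail}) and the Borel--Cantelli lemma, almost surely
$$\max_{p}|h(p)-\E h(p)|=O\big(n^{7/4}(\log n)^2\big).$$
Hence every subsequential limit of $n^{-2}h$ is deterministic. The limiting spectral measures may have atoms, gaps or singular parts.

\textbf{Example 2: Multiple eigenvalues.} Proposition \ref{repr} below expresses $h$ as a continuous function of the eigenvalues of the corners of two random matrices. So the law of $h$ extends continuously to spectra with multiplicities, such as those of two projections. The bounds (\ref{var}) and (\ref{tail}) pass to the limit.

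\textbf{Example 3: Three prescribed sides.} Given $\nu$, the hive is uniform among the hives with boundary $(\lambda,\mu,\nu)$. Since $\E\Var(h(p)\,|\,\nu)\le\Var h(p)$, these uniform hives also concentrate, outside a set of $\nu$ of small probability.

\section{Concentration}
\subsection{Reduction to Gelfand--Tsetlin patterns}
The following proposition is a continuous form of the Littlewood--Richardson rule. We write $|\cdot|_1$ for the $\ell^1$-norm and $|\cdot|$ for the Euclidean norm of a vector.

\begin{prop}\label{repr}
There are functions $\Phi_p$, $p\in T_n$, of a pair of patterns such that:\\
{\rm(i)} if $\lambda,\mu$ are positive and strictly decreasing, and $\alpha,\beta$ are independent and uniform on $\GT(\lambda),\GT(\mu)$, then $(\Phi_p(\alpha,\beta))_{p\in T_n}$ is the random hive with boundary spectra $\lambda,\mu$;\\
{\rm(ii)} for all patterns $\alpha,\beta,\tilde\alpha,\tilde\beta$,
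$$|\Phi_p(\alpha,\beta)-\Phi_p(\tilde\alpha,\tilde\beta)|\le|\alpha^n-\tilde\alpha^n|_1+|\beta^n-\tilde\beta^n|_1+2d(\alpha,\tilde\alpha)+2d(\beta,\tilde\beta).$$
\end{prop}
\begin{proof}
\textbf{Step 1: Integer patterns.} Let $\lambda,\mu$ be partitions with at most $n$ parts. An integer pattern $\alpha\in\GT(\lambda)$ corresponds to the semistandard tableau $\mathsf P$ of shape $\lambda$ whose row $\mathsf P_r$ contains
$$N_{r,a}(\alpha):=\alpha^a_r-\alpha^{a-1}_r\qquad(r\le a\le n,\quad\alpha_r^{r-1}:=0)$$
letters $a$. Let $\mathsf Q$ correspond in the same way to $\beta\in\GT(\mu)$, and form the words
$$w_m:=\mathsf Q_m\cdots\mathsf Q_1\mathsf P_n\cdots\mathsf P_1,\qquad 0\le m\le n .$$
The shape of a word means the shape of its Schensted insertion tableau. Let $\nu^{(m)}$ be the shape of $w_m$, and set $h(m,i):=\nu^{(m)}_1+\dots+\nu^{(m)}_i$ for $(m,i)\in T_n$. Let $\gamma$ be the pattern of the insertion tableau of $w_n$. Then $(\alpha,\beta)\mapsto(h,\gamma)$ is a bijection onto the integer points of $\mathcal A(\lambda,\mu)$. This is the plactic form of the Littlewood--Richardson rule \cite{Tho}, written in hive coordinates. We recall the derivation.

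The coplactic operators partition the words in $\{1,\dots,n\}$ into classes with the following properties \cite{LLT,vL}. The shapes of all suffixes are constant on a class. Insertion maps each class bijectively onto the semistandard tableaux of one shape. Each class contains exactly one Yamanouchi word, and each suffix of that word has shape equal to its content. Finally, the row words of the semistandard tableaux of a given skew shape form a union of classes.

The last property applies to the words $w_n$. It is therefore enough to check that the Yamanouchi words among them correspond bijectively to the integer hives. For such a word, $\mathsf P_r$ contains only the letter $r$, and $\mathsf Q_m$ has content $\nu^{(m)}-\nu^{(m-1)}$. The three families of inequalities in (\ref{hive}) then say, in order, that these contents are non-negative, that the columns of $\mathsf Q$ increase strictly, and that $w_n$ is Yamanouchi. This gives the bijection.

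\textbf{Step 2: A max formula.} By Greene's theorem \cite{Gre}, $h(m,i)$ is the largest total length of $i$ disjoint weakly increasing subwords of $w_m$. The word $w_m$ is a concatenation of constant blocks, of lengths $N_{r,a}(\beta)$ with $r\le m$ and $N_{r,a}(\alpha)$. If one subword uses a letter of a block, the whole block can be transferred to that subword. Hence
\begin{equation}\label{greene}
h(m,i)=\max_{\pi\in\Pi_{m,i}}\big(\text{sum of the lengths of the blocks in }\pi\big),
\end{equation}
where $\Pi_{m,i}$ is a family of sets of block labels that depends only on $n,m,i$.

We define $\Phi_{(m,i)}$ for real patterns by the right-hand side of (\ref{greene}). It is positively homogeneous, and it is $1$-Lipschitz for the $\ell^1$-norm of the numbers $N_{r,a}$. Since $N_{r,a}(\alpha)=\nabla^{a-1}_r\alpha$ for $a>r$ and $N_{r,r}(\alpha)=\alpha^n_r-\sum_{k=r}^{n-1}\nabla^k_r\alpha$, we obtain (ii).

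\textbf{Step 3: Scaling.} Apply Step 1 to $\lfloor M\lambda\rfloor$ and $\lfloor M\mu\rfloor$, divide by $M$, and let $M\to\infty$. The polytopes $\GT(\lambda)$, $\GT(\mu)$ and $\mathcal A(\lambda,\mu)$ have non-empty interiors. So the uniform measures on the rescaled integer points converge weakly to the uniform measures on these polytopes. The continuity of $\Phi_p$ gives (i).
\end{proof}

It thus suffices to prove the following estimate for a single pattern.

\begin{thm}\label{gt}
Let $\gamma$ be uniform on $\GT(\lambda)$, with $\lambda$ strictly decreasing. If $F:\GT(\lambda)\to\mathbb R$ is $1$-Lipschitz for $d$, then
$$\Var F(\gamma)\le C\,L(\lambda)^2\,n^{3/2}(\log n)^{5/4}.$$
\end{thm}

\subsection{The dynamics of the rows}
Until Theorem \ref{gt} is proved, we write $L=L(\lambda)$. Let $A=\operatorname{diag}(\lambda)$, and let $V_1\subset\dots\subset V_n=\mathbb C^n$ be a Haar distributed flag. Let $\gamma^k$ be the decreasing spectrum of the compression $A_k$ of $A$ to $V_k$. Then $\gamma$ is uniform on $\GT(\lambda)$ \cite{Bar}.

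We build the flag from the top. Let $z^k$, $1\le k<n$, be independent and uniform on the unit spheres of $\mathbb C^{k+1}$, and put $v^k_l:=|z^k_l|^2$. Let $(u^n_l)$ be the standard basis. Given an orthonormal eigenbasis $(u^{k+1}_l)$ of $A_{k+1}$, set
$$y_k:=\sum_lz^k_lu^{k+1}_l,\qquad V_k:=V_{k+1}\cap y_k^\perp .$$
Almost surely all $z^k_l$ are non-zero. Then the $\gamma^k_j$ are the $k$ zeros of the function
\begin{equation}\label{secular}
t\longmapsto\sum_{l=1}^{k+1}\frac{v^k_l}{\gamma^{k+1}_l-t},
\end{equation}
and they strictly interlace $\gamma^{k+1}$. Define
$$b^k_j:=\Big(\sum_l\frac{v^k_l}{(\gamma^{k+1}_l-\gamma^k_j)^2}\Big)^{-1},\qquad
U^k_{jl}:=\frac{\sqrt{b^k_j}\,z^k_l}{\gamma^{k+1}_l-\gamma^k_j},\qquad P^k_{jl}:=|U^k_{jl}|^2 .$$
The unit vector $u^k_j:=\sum_lU^k_{jl}u^{k+1}_l$ is orthogonal to $y_k$ and satisfies
\begin{equation}\label{eig}
(A_{k+1}-\gamma^k_j)u^k_j=\sqrt{b^k_j}\;y_k .
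\end{equation}
So $(u^k_j)$ is an orthonormal eigenbasis of $A_k$, and the construction continues.

Let $\mathcal G$ be the $\sigma$-field generated by the $v^k_l$. The quantities $\gamma$, $b^k_j$ and $P^k_{jl}$ are $\mathcal G$-measurable. The phases of the $z^k_l$ are independent, uniform and independent of $\mathcal G$.

\begin{lem}\label{kernel}
For $1\le k<n$ we have:\\
{\rm(i)} $\sum_lP^k_{jl}=1$ and $\sum_jP^k_{jl}\le1$;\\
{\rm(ii)} $\sum_lP^k_{jl}(\gamma^{k+1}_l-\gamma^k_j)=0$ and $\sum_lP^k_{jl}(\gamma^{k+1}_l-\gamma^k_j)^2=b^k_j$;\\
{\rm(iii)} infinitesimal variations $\dot\gamma^{k+1}$ and $\dot z^k$ produce the variation
$$\dot\gamma^k_j=(P^k\dot\gamma^{k+1})_j+2\sqrt{b^k_j}\,\eta^k_j,\qquad\text{where }|\eta^k|\le|\dot z^k| .$$
\end{lem}
\begin{proof}
The rows of $U^k$ are orthonormal, which gives (i). Part (ii) follows from (\ref{secular}) and $\sum_lv^k_l=1$. The derivative of (\ref{secular}) at $t=\gamma^k_j$ is $1/b^k_j$. Implicit differentiation therefore gives the formula in (iii), with $\eta^k_j=-\operatorname{Re}\sum_l\overline{U^k_{jl}}\,\dot z^k_l$. The bound on $|\eta^k|$ is Bessel's inequality.
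\end{proof}

We now introduce a quantity that measures how far an eigenvalue can move. Define recursively
$$R^n:=0,\qquad R^k:=P^kR^{k+1}+b^k ,$$
and let $\rho^k_j:=|(A-\gamma^k_j)u^k_j|^2$. Note that $\rho^k_j\le L^2$.

Denote by $\mathsf B_q$ the law of $|z_1|^2$ for $z$ uniform on the unit sphere of $\mathbb C^q$. It has density $(q-1)(1-t)^{q-2}$ on $[0,1]$ if $q\ge2$, and $\mathsf B_1$ is the point mass at $1$. Hence, if $\omega\sim\mathsf B_q$, then
\begin{equation}\label{beta}
\PP(\omega<t)\le qt,\qquad \E[\omega^{-1};\,\omega\ge\varepsilon]\le q\log\frac1\varepsilon,\qquad \PP(q\omega>t')\le e^{-t'/2}
\end{equation}
for $t>0$, $0<\varepsilon\le 1/e$ and $t'\ge1$. In particular, $v^k_j\sim\mathsf B_{k+1}$, and $v^k_j$ is independent of $\gamma^{k+1}$.

\begin{lem}\label{resid}
For $(k,j)\in I$ we have:\\
{\rm(i)} $R^k_j=\E[\rho^k_j\,|\,\mathcal G]$, and so $0<R^k_j\le L^2$;\\
{\rm(ii)} $b^k_j=\rho^k_j\,\omega^k_j$, where $\omega^k_j\sim\mathsf B_{n-k}$ is independent of $V_k$, and hence of $(\gamma^k,\rho^k_j)$.
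\end{lem}
\begin{proof}
(i) Consider the Markov chain that starts at $(k,j)$ and moves up through the rows with kernels $P^k,\dots,P^{n-1}$. By Lemma \ref{kernel} (ii), the values of $\gamma$ along this chain form a martingale whose conditional variances are the numbers $b$. Thus
$$R^k_j=\sum_l(P^k\cdots P^{n-1})_{jl}(\lambda_l-\gamma^k_j)^2 .$$
On the other hand,
$$\rho^k_j=\sum_l|(U^k\cdots U^{n-1})_{jl}|^2(\lambda_l-\gamma^k_j)^2 .$$
Expand the matrix product as a sum over paths. Each term is a $\mathcal G$-measurable real number times a product of phases, one from each of $z^k,\dots,z^{n-1}$. Distinct paths give orthogonal products of phases. Therefore
$$\E\big[|(U^k\cdots U^{n-1})_{jl}|^2\,\big|\,\mathcal G\big]=(P^k\cdots P^{n-1})_{jl},$$
and (i) follows.

(ii) The vector $(A-\gamma^k_j)u^k_j$ lies in $V_k^\perp$ and is determined by $V_k$ up to a phase. By (\ref{eig}), its projection on $\mathbb Cy_k$ has squared length $b^k_j$. Given $V_k$, the line $\mathbb Cy_k$ is uniform in the $(n-k)$-dimensional space $V_k^\perp$, because the flag is Haar distributed.
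\end{proof}

\subsection{Contraction estimates}
The first lemma applies to any real array $\delta=(\delta^k_j)$. Its first part shows that $P^k$ is non-expansive and identifies the dissipation.

\begin{lem}\label{contr}
{\rm(i)} If $\delta^k=P^k\delta^{k+1}+\zeta^k$, then
$$D_k:=\sum_{j=1}^kP^k_{jj}(\nabla^k_j\delta)^2\le|\delta^{k+1}|^2-|\delta^k|^2+2\langle\delta^k,\zeta^k\rangle .$$
{\rm(ii)} For every subset $J\subset I$,
$$\sum_{I}|\nabla^k_j\delta|\le|\delta^n|_1+2\sum_{J}|\nabla^k_j\delta|+2\sum_{I\setminus J}|\delta^k_j| .$$
\end{lem}
\begin{proof}
(i) By Lemma \ref{kernel} (i),
$$D_k\le\sum_{j,l}P^k_{jl}(\delta^{k+1}_l-\delta^k_j)^2\le|\delta^{k+1}|^2-2\langle\delta^k,P^k\delta^{k+1}\rangle+|\delta^k|^2 .$$
Now substitute $P^k\delta^{k+1}=\delta^k-\zeta^k$.

(ii) Telescoping in $k$ gives $\sum_I(|\delta^{k+1}_j|-|\delta^k_j|)\le|\delta^n|_1$. Hence
$$\sum_{I\setminus J}\big(|\delta^{k+1}_j|-|\delta^k_j|\big)\le|\delta^n|_1+\sum_J|\nabla^k_j\delta| .$$
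Combine this with the bound $|\nabla^k_j\delta|\le(|\delta^{k+1}_j|-|\delta^k_j|)+2|\delta^k_j|$ on $I\setminus J$.
\end{proof}

For the next proposition, put
$$\kappa_k:=k(n-k),\qquad \Lambda:=7nL^2\sqrt{\log n},\qquad X^k_j:=\min\Big\{\frac{\Lambda}{\kappa_kP^k_{jj}},\;R^k_j\Big\}.$$

\begin{prop}\label{energy}
If $F$ is $1$-Lipschitz for $d$, then $\Var F(\gamma)\le16\sum_I\E X^k_j+8L^2$.
\end{prop}
\begin{proof}
For $\xi=(\xi^k_j)_{(k,j)\in I}$ with $|\xi|\le1$, let $\delta$ solve
\begin{equation}\label{lin}
\delta^n=0,\qquad\delta^k_j=(P^k\delta^{k+1})_j+\sqrt{b^k_j/k}\;\xi^k_j .
\end{equation}
Set $\Theta:=\sup_{|\xi|\le1}\sum_I|\nabla^k_j\delta|$.

\textbf{Step 1: An a priori bound.} Let $Y^k_j:=(\delta^k_j)^2/R^k_j$ for $k<n$, and $Y^n:=0$. The Cauchy--Schwarz inequality in (\ref{lin}) gives
$$(\delta^k_j)^2\le\big((P^kR^{k+1})_j+b^k_j\big)\Big((P^kY^{k+1})_j+\frac{(\xi^k_j)^2}{k}\Big).$$
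The first factor equals $R^k_j$. The column sums of $P^k$ are at most $1$, so
$$\sum_jY^k_j\le\sum_{m=k}^{n-1}\frac{|\xi^m|^2}{m}.$$
Summing over $k$ and using $R^k_j\le L^2$, we obtain
\begin{equation}\label{apriori}
\sum_I\frac{(\delta^k_j)^2}{R^k_j}\le1,\qquad\sum_I(\delta^k_j)^2\le L^2,\qquad\Theta\le2nL .
\end{equation}

\textbf{Step 2: The Poincar\'e inequality.} The unit sphere of $\mathbb C^{k+1}$ has spectral gap $2k+1$. Hence, for a Lipschitz function $f$ of $z=(z^k)$,
$$\Var f\le\E\sup\Big\{\dot f^{\,2}:\ \sum_k(2k+1)|\dot z^k|^2\le1\Big\},$$
where $\dot f$ is the derivative of $f$ in the tangent direction $\dot z$.

Take $f=F(\gamma(z))$. This function is locally Lipschitz where all $z^k_l\ne0$, and $|\dot f|\le\sum_I|\nabla^k_j\dot\gamma|$ wherever it is differentiable. By Lemma \ref{kernel} (iii), $\dot\gamma/\sqrt2$ solves (\ref{lin}) with $\xi^k=\sqrt{2k}\,\eta^k$, and $|\xi|\le1$. So $\dot f^{\,2}\le2\Theta^2$, which is bounded by (\ref{apriori}). The excluded set has codimension two, so $f$ extends to a Lipschitz function. We conclude that
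\begin{equation}\label{poinc}
\Var F(\gamma)\le2\,\E\Theta^2 .
\end{equation}

\textbf{Step 3: The total dissipation.} Let $\Omega_0$ be the event that $(n-k)b^k_j\le8L^2\log n$ for all $(k,j)\in I$. By Lemma \ref{resid} (ii) and (\ref{beta}), $\PP(\Omega_0^c)\le n^{-2}$.

Multiply Lemma \ref{contr} (i) by $\kappa_k$ and sum by parts. Since $|\kappa_{k-1}-\kappa_k|\le n$ and $\kappa_k^2/k\le n^2(n-k)$, the bounds (\ref{apriori}) give, on $\Omega_0$,
\begin{align}\label{diss}
\sum_k\kappa_kD_k&\le n\sum_I(\delta^k_j)^2+2\Big(\sum_I\frac{\kappa_k^2}{k}\,b^k_j(\delta^k_j)^2\Big)^{1/2}\notag\\
&\le nL^2+2nL^2\sqrt{8\log n}\le\Lambda .
\end{align}

\textbf{Step 4: Conclusion.} Let $J$ be the set of $(k,j)\in I$ with $\Lambda/(\kappa_kP^k_{jj})\le R^k_j$. On $\Omega_0$, the Cauchy--Schwarz inequality, (\ref{diss}) and (\ref{apriori}) yield
$$\Big(\sum_J|\nabla^k_j\delta|\Big)^2\le\sum_J\frac{\Lambda}{\kappa_kP^k_{jj}},\qquad\Big(\sum_{I\setminus J}|\delta^k_j|\Big)^2\le\sum_{I\setminus J}R^k_j .$$
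By Lemma \ref{contr} (ii), $\Theta^2\le8\sum_IX^k_j$ on $\Omega_0$. On $\Omega_0^c$ we use $\Theta^2\le4n^2L^2$. The result now follows from (\ref{poinc}).
\end{proof}

\begin{rmk}
The bound $X^k_j\le R^k_j\le L^2$ uses only the contraction property and gives the trivial estimate $CL^2n^2$. To improve on it we need lower bounds for $P^k_{jj}$. These cannot hold at every site, since eigenvalues inside a tight cluster are almost frozen. Lemma \ref{resid} shows that such sites also have small $R^k_j$.
\end{rmk}

\subsection{Irreducibility and proofs of the concentration theorems}
\begin{prop}\label{irr}
We have $\sum_I\E X^k_j\le CL^2n^{3/2}(\log n)^{5/4}$.
\end{prop}
\begin{proof}
The terms with $j=1$ contribute at most $nL^2$. Fix $(k,j)\in I$ with $j\ge2$, and drop these indices from $X,R,\rho,b,v,\omega$. Put $x:=\nabla^k_j\gamma$, so that $P^k_{jj}=bv/x^2$. Let $\varepsilon:=n^{-4}$ and
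$$\mathcal O:=\{v\ge\varepsilon,\ b\ge\varepsilon L^2\}\in\mathcal G .$$
By Lemma \ref{resid} and (\ref{beta}),
\begin{equation}\label{off}
\E[X;\mathcal O^c]\le L^2\,\PP(v<\varepsilon)+\E[\rho;\ \omega<\varepsilon L^2/\rho]\le2n\varepsilon L^2 .
\end{equation}

On $\mathcal O$ we bound the minimum by the geometric mean:
\begin{equation}\label{gm}
X\le\sqrt{\frac{\Lambda}{\kappa_k}}\;x\,\sqrt{\frac{R}{bv}} .
\end{equation}
Interlacing gives two upper bounds for $x$, namely
\begin{equation}\label{gaps}
x\le x^+_j:=\gamma^{k+1}_j-\gamma^{k+1}_{j+1},\qquad x\le x^-_j:=\gamma^k_{j-1}-\gamma^k_j .
\end{equation}
The first is independent of $v$, and the second is independent of $\omega$. By (\ref{beta}),
$$\E[x^+_j/v;\ v\ge\varepsilon]\le4(k+1)\log n\;\E x^+_j .$$
Both $x_j^-$ and $b$ are $\mathcal G$-measurable, and $b\ge\varepsilon L^2$ implies $\omega\ge\varepsilon$. So Lemma \ref{resid} and (\ref{beta}) give
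$$\E[x^-_jR/b;\ b\ge\varepsilon L^2]=\E[x^-_j\rho/b;\ b\ge\varepsilon L^2]\le\E[x^-_j/\omega;\ \omega\ge\varepsilon]\le4(n-k)\log n\;\E x^-_j .$$
Use $x\le(x^+_jx^-_j)^{1/2}$ in (\ref{gm}) and apply the Cauchy--Schwarz inequality. As $(k+1)(n-k)\le2\kappa_k$, we find
\begin{equation}\label{on}
\E[X;\mathcal O]\le4\sqrt{2\Lambda}\,\log n\;\big(\E x^+_j\,\E x^-_j\big)^{1/2}.
\end{equation}

For each $k$, both $\sum_jx^+_j$ and $\sum_jx^-_j$ are at most $L$. Summing (\ref{off}) and (\ref{on}) therefore gives
$$\sum_I\E X^k_j\le nL^2+2n^3\varepsilon L^2+4\sqrt{2\Lambda}\;nL\log n .$$
The definition of $\Lambda$ completes the proof.
\end{proof}

Propositions \ref{energy} and \ref{irr} together prove Theorem \ref{gt}.

\begin{proof}[Proof of Theorem \ref{main1}]
We may assume that the spectra are positive. By Proposition \ref{repr}, $h(p)$ has the law of $\Phi_p(\alpha,\beta)$, and $\Phi_p$ is $2$-Lipschitz for $d$ in each pattern. By independence,
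$$\Var h(p)\le\E\Var(\Phi_p\,|\,\beta)+\E\Var(\Phi_p\,|\,\alpha).$$
Theorem \ref{gt} now gives (\ref{var}). Since $h(p)$ is a coordinate of a uniform point of $\mathcal A(\lambda,\mu)$, the estimate (\ref{tail}) follows from (\ref{lc1}) and a union bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Constants in this proof may depend on $\tau_1,\tau_2$. The standard bound on the norm of a GUE matrix gives $\E[L(\lambda)^2+L(\mu)^2]\le Cn^2$. By (\ref{var}), it remains to bound the variance of $\Psi(\lambda,\mu):=\E[h(p)\,|\,\lambda,\mu]$.

Let $\Theta'$ be the supremum of $\sum_I|\nabla^k_j\delta|$ over all arrays with $|\delta^n|\le1$ and $\delta^k=P^k\delta^{k+1}$ for $k<n$. By Lemma \ref{contr} (i), these arrays satisfy $|\delta^k|\le1$ and $\sum_kD_k\le1$. Apply Lemma \ref{contr} (ii) with $J=\{(k,j):1/P^k_{jj}\le n\}$. As in Step 4 above, we obtain
\begin{equation}\label{thetap}
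\Theta'^2\le Cn+C\sum_I\min\{1/P^k_{jj},\,n\}.
\end{equation}

Now vary $\lambda$ with $z$ fixed. By Lemma \ref{kernel} (iii) and Proposition \ref{repr}, $\Psi$ is Lipschitz in $\lambda$, and almost everywhere
\begin{equation}\label{gradpsi}
|\nabla_\lambda\Psi|\le\sqrt n+2\,\E[\Theta'\,|\,\lambda].
\end{equation}
Positivity of the spectra is not needed here, because both sides are unchanged by shifts.

With $\lambda$ random, $\gamma$ is the process of corner spectra of a GUE matrix. By (\ref{eig}), $b^k_j$ is the squared modulus of the component along $u^k_j$ of the first $k$ entries of column $k+1$. So it is exponential with mean $\tau_1^2n$ and independent of $\gamma^k$. As before, $v^k_j$ is independent of $\gamma^{k+1}$.

Let $j\ge2$, $\varepsilon=n^{-4}$ and $\mathcal O'=\{v^k_j\ge\varepsilon,\ b^k_j\ge\varepsilon\tau_1^2n\}$. Then $\PP(\mathcal O'^c)\le2n\varepsilon$. The geometric mean bound, (\ref{gaps}) and the Cauchy--Schwarz inequality give
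\begin{align*}
\E\big[\min\{1/P^k_{jj},n\};\,\mathcal O'\big]&\le\sqrt n\;\E[x^+_j/v^k_j;\mathcal O']^{1/2}\;\E[x^-_j/b^k_j;\mathcal O']^{1/2}\\
&\le C\sqrt n\,\log n\,\big(\E x^+_j\,\E x^-_j\big)^{1/2}.
\end{align*}
The terms with $j=1$ contribute at most $n^2$ to the sum in (\ref{thetap}). Since $\E L(\lambda)\le Cn$, we get $\E\Theta'^2\le Cn^{5/2}\log n$. By (\ref{gradpsi}), the same bound holds for $\E|\nabla_\lambda\Psi|^2$. The same argument applies to $\mu$.

The ordered spectrum is a $1$-Lipschitz function of the matrix in the Hilbert--Schmidt norm. The Gaussian Poincar\'e inequality therefore yields
$$\Var\Psi\le Cn\,\E|\nabla\Psi|^2\le Cn^{7/2}\log n .$$
This proves the theorem.
\end{proof}

\section{Strict convexity of the surface tension}
Throughout this section, constants may depend on $s$ and $s'$, but never on $n$. Let $g$ be uniform on $\mathcal P_n(s)$. Its law is invariant under the maps $g\mapsto g(\cdot+q)-g(q)$, and the sum of $\Delta_eg$ over the rhombi of one type is zero. Hence $\E S_e(g)=s_i$ for every rhombus $e$ of type $i$. By (\ref{lc2}),
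\begin{equation}\label{slack}
\E S_e(g)^2\le C,\qquad\PP(S_e(g)\le t)\le Ct\quad(t>0).
\end{equation}

\subsection{Irreducibility}
Fix a type $i$. We first construct finitely supported functions that decrease the slack of one rhombus of type $i$, and decrease other slacks only along a curve.

\begin{lem}\label{test}
There are a rhombus $e_0$ of type $i$ in $\mathbb Z^2$, a constant $C_0$, functions $\psi_r:\mathbb Z^2\to\mathbb R$ and sets of rhombi $\Sigma_r$, $r\ge1$, such that:\\
{\rm(i)} $\psi_r$ is supported in $\{|p|_\infty\le C_0r\}$, and $\Delta_{e_0}\psi_r=-1$;\\
{\rm(ii)} $\Delta_e\psi_r\ge-C_0$ for $e\in\Sigma_r$, and $\Delta_e\psi_r\ge0$ for $e\notin\Sigma_r\cup\{e_0\}$;\\
{\rm(iii)} $\Sigma_r$ has at most $C_0r$ elements, each of which meets the support of $\psi_r$, and every rhombus belongs to at most $C_0$ of the sets $\Sigma_r$.
\end{lem}
\begin{proof}
For $j=1,2,3$, let $\ell_j$ be the linear form with $\ell_j(a_j)=0$, $\ell_j(a_{j+1})=1$ and $\ell_j(a_{j+2})=-1$, where indices are taken modulo $3$. For the function $-(\pm\ell_j-1)_+$, the quantity $\Delta_e$ equals $1$ if $e=(p,j)$ with $\ell_j(p)=\pm1$, and it vanishes otherwise.

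The indicator $\mathbf 1_{\{0\}}$ has $\Delta_e\mathbf 1_{\{0\}}=-1$ on the six rhombi that have $0$ as an acute vertex, and $\Delta_e\mathbf 1_{\{0\}}\ge0$ on all others. For each $j$ and each sign, exactly one of these six is of the form $(p,j)$ with $\ell_j(p)=\pm1$. Let $e_0$ be the one that corresponds to $(i,+)$, and define
$$\psi:=\mathbf 1_{\{0\}}-\sum_{(j,\pm)\ne(i,+)}(\pm\ell_j-1)_+ .$$
Then $\Delta_{e_0}\psi=-1$, and $\Delta_e\psi\ge0$ for $e\ne e_0$. Also $\psi\ge0$ at the vertices of $e_0$.

The function $\psi$ is Lipschitz. Moreover, $-\psi$ differs by a bounded amount from $\sum_{(j,\pm)\ne(i,+)}(\pm\ell_j)_+$. The latter is piecewise linear, positively homogeneous and positive away from $0$.

Put $\psi_r:=(\psi+r)_+$. Let $\Sigma_r$ be the set of rhombi on which $\psi+r$ takes both a positive and a negative value. For $e\notin\Sigma_r$, the number $\Delta_e\psi_r$ is either $\Delta_e\psi$ or $0$, and for $e=e_0$ it is $\Delta_{e_0}\psi$. The oscillation of $\psi$ on a rhombus is bounded. This bounds $|\Delta_e\psi_r|$, and also the number of $r$ for which $e\in\Sigma_r$. Finally, $\Sigma_r$ lies within bounded distance of a polygon of perimeter $O(r)$. These facts give (i)--(iii).
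\end{proof}

For $N\ge2$, let $B:=\{p\in\mathbb Z^2:|p|_\infty\le C_0N\}$. Enlarging $C_0$ if necessary, we assume that $B$ contains the vertices of $e_0$. We take $n$ so large that $B$, together with the rhombi meeting it, embeds in $\mathbb T_n$.

\begin{prop}\label{access}
Let $B'$ be a translate of $B$ in $\mathbb T_n$ with $0\notin B'$, and let $e'$ be the corresponding translate of $e_0$. With probability at least $1-C(\log N)^{-1/2}$, there exists $\tilde g\in\mathcal P_n(s)$ such that $\tilde g=g$ outside $B'$ and $S_{e'}(\tilde g)=0$.
\end{prop}
\begin{proof}
Translate $\psi_r$ and $\Sigma_r$ together with $B$, and set
$$m_r:=1\wedge\min_{e\in\Sigma_r}S_e(g),\qquad\phi:=C_0^{-2}\sum_{r=1}^Nm_r\psi_r .$$
By Lemma \ref{test}, $\phi$ is supported in $B'$, and $\Delta_e\phi\ge-S_e(g)$ for every $e\ne e'$. Moreover, $\Delta_{e'}\phi=-C_0^{-2}\sum_rm_r$. So $\tilde g=g+t\phi$ has the required properties for some $t\in[0,1]$, provided that
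\begin{equation}\label{enough}
\sum_{r=1}^Nm_r\ge C_0^2\,S_{e'}(g).
\end{equation}

Let $H_N:=\sum_{r\le N}1/r$ and $\theta:=H_N^{-1/2}<1$. By (\ref{slack}) and Lemma \ref{test} (iii), $\PP(m_r\le\theta/r)\le C\theta$. Markov's inequality gives
$$\PP\Big(\sum_{r=1}^N\frac1r\,\mathbf 1_{\{m_r\le\theta/r\}}\ge\frac{H_N}2\Big)\le C\theta .$$
Outside this event, $\sum_rm_r\ge\theta H_N/2=1/(2\theta)$. Also $\PP(C_0^2S_{e'}(g)>1/(2\theta))\le C\theta$. Hence (\ref{enough}) holds with probability at least $1-C\theta$.
\end{proof}

\subsection{Monotone coupling}
We need two classical results. Write $\Ent(y)=-\int f\log f$ for a random vector $y$ with density $f$. Suppose that $y,y'$ have compactly supported densities of finite entropy, and couple them by the optimal transport map for the quadratic cost. By McCann's theorem \cite{McC}, $(y+y')/2$ has a density, and
\begin{equation}\label{mccann}
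\Ent\Big(\frac{y+y'}2\Big)\ge\frac{\Ent(y)+\Ent(y')}2 .
\end{equation}
Secondly, for convex bodies $K,K'$ with non-empty interior, put
$$\Gamma(K,K'):=\log\Big|\frac{K+K'}2\Big|-\frac12\log|K|-\frac12\log|K'| .$$
By the Brunn--Minkowski theorem \cite{Sch}, $\Gamma(K,K')\ge0$, with equality only if $K'$ is a translate of $K$.

\begin{proof}[Proof of Theorem \ref{main3}]
Choose $i$ with $s_i\ne s'_i$, and put $\eta:=|s_i-s'_i|/4$ and $\bar s:=(s+s')/2$. The integer $N$ will be fixed in Step 2, independently of $n$. For large $n$, choose translates $B_1,\dots,B_M$ of $B$ in $\mathbb T_n\setminus\{0\}$ such that no rhombus meets two of them and $M\ge c_Nn^2$, where $c_N>0$. Let $e_a$ be the translate of $e_0$ in $B_a$.

\textbf{Step 1: An entropy inequality.} Let $y$ be the restriction of $g$ to the vertices outside $\{0\}\cup B_1\cup\dots\cup B_M$. Let $K_a(y,s)\subset\mathbb R^{B_a}$ be the polytope defined by the constraints of the rhombi that meet $B_a$. Given $y$, the restrictions $g|_{B_a}$ are independent and uniform on $K_a:=K_a(y,s)$. Hence
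\begin{equation}\label{chain}
\log|\mathcal P_n(s)|=\Ent(y)+\sum_{a=1}^M\E\log|K_a| .
\end{equation}
All terms are finite. Indeed, $y$ has a bounded density with compact support, and each $|K_a|$ is bounded above.

Define $y'$ and $K'_a$ in the same way from $s'$, and couple $y,y'$ as in (\ref{mccann}). The constraints are jointly linear in $(g,s)$. Therefore $\bar y:=(y+y')/2$ satisfies, for $\bar s$, the constraints that meet no block, and
$$K_a(\bar y,\bar s)\supset\frac{K_a+K'_a}2 .$$
Fill each block uniformly from $K_a(\bar y,\bar s)$. This produces a random element of $\mathcal P_n(\bar s)$, whose entropy is at most $\log|\mathcal P_n(\bar s)|$. Together with (\ref{mccann}) and (\ref{chain}), this gives
\begin{equation}\label{gain}
\log|\mathcal P_n(\bar s)|\ge\frac12\log|\mathcal P_n(s)|+\frac12\log|\mathcal P_n(s')|+\sum_{a=1}^M\E\,\Gamma(K_a,K'_a).
\end{equation}

\textbf{Step 2: The blocks are not translates.} Identify $\mathbb R^{B_a}$ with $\mathbb R^B$, on which $\Delta_{e_0}$ is a linear form. For a convex body $K\subset\mathbb R^B$ with centroid $x_K$, set
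$$\chi(K):=\Delta_{e_0}x_K-\min_{x\in K}\Delta_{e_0}x .$$
This quantity is invariant under translations of $K$, and
$$\chi(K_a)=\E[S_{e_a}(g)\,|\,y]-\min_{K_a}S_{e_a}.$$
The last minimum lies between $0$ and $S_{e_a}(g)$, and it vanishes on the event in Proposition \ref{access}. By (\ref{slack}) and the Cauchy--Schwarz inequality, its expectation is at most $C(\log N)^{-1/4}$.

Fix $N$ so that this bound is at most $\eta$, both for $s$ and for $s'$. Then
$$\E\chi(K_a)\in[s_i-\eta,s_i],\qquad\E\chi(K'_a)\in[s'_i-\eta,s'_i].$$
Hence $\E|\chi(K_a)-\chi(K'_a)|\ge3\eta$. By (\ref{slack}), the second moments of $\chi(K_a)$ and $\chi(K'_a)$ are bounded. It follows that
\begin{equation}\label{sep}
\PP\big(|\chi(K_a)-\chi(K'_a)|\ge\eta\big)\ge p_0
\end{equation}
for some $p_0>0$ that does not depend on $n$ or $a$.

\textbf{Step 3: Compactness.} Let $\underline S$ and $\overline S$ be the smallest and largest slack of $g$ among the rhombi that meet $B_a$. The body $K_a$ contains the cube of half-side $\underline S/4$ centered at $g|_{B_a}$.

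Its diameter is at most $C_N\overline S$. To see this, let $\phi\in K_a-g|_{B_a}$, extended by zero. Then $\Delta_e\phi\ge-\overline S$ for all $e$, and $\sum_e\Delta_e\phi=0$. So $\max_e|\Delta_e\phi|\le C_N\overline S$. The left-hand side is a norm on $\mathbb R^B$, since a finitely supported function with all $\Delta_e$ equal to zero vanishes.

Let $\mathcal K_\theta$ be the family of convex bodies in $\mathbb R^B$ that contain a ball of radius $\theta$ and have diameter at most $1/\theta$. By (\ref{slack}), we can choose $\theta>0$, independent of $n$ and $a$, such that
\begin{equation}\label{tight}
\PP(K_a\notin\mathcal K_\theta)+\PP(K'_a\notin\mathcal K_\theta)\le p_0/2 .
\end{equation}

By Blaschke's selection theorem, $\mathcal K_\theta$ is compact modulo translations. The functions $\chi$ and $\Gamma$ are continuous on it and invariant under translations. Moreover, $\Gamma(K,K')=0$ forces $\chi(K)=\chi(K')$. Hence there is $c_0>0$ such that $\Gamma(K,K')\ge c_0$ whenever $K,K'\in\mathcal K_\theta$ and $|\chi(K)-\chi(K')|\ge\eta$.

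By (\ref{sep}) and (\ref{tight}), $\E\,\Gamma(K_a,K'_a)\ge c_0p_0/2$ for every $a$. Inserting this in (\ref{gain}) proves (\ref{strict}), with $c=c_Nc_0p_0/2$.

Finally, dividing by $n^2$ and letting $n\to\infty$ gives $\sigma(\bar s)<(\sigma(s)+\sigma(s'))/2$. Since $\sigma$ is convex, it is strictly convex.
\end{proof}

\begin{rmk}
The rate function for hives in \cite{NS} evaluates $\sigma$ only on the absolutely continuous part of the Hessian. For this reason Theorem \ref{main3} does not by itself give a unique limit shape. One would still have to exclude two minimizers that differ only in the singular parts of their Hessians, and we have not done so.
\end{rmk}

\end{document}
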